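\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newenvironment{intro}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Wy}{\mathsf{W}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Existence of isovariant maps]{Existence of isovariant maps and a converse to the isovariant Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. We prove that, under a gap condition, an equivariant map of closed smooth $G$-manifolds is homotopic to an isovariant map if and only if it has a Pontryagin--Thom collapse which uses only trivial suspension coordinates. For representations $V$ and $W$, we show that an isovariant map $V\oplus U\to W\oplus U$ exists for some $U$ if and only if $S^{W-V}$ is a shift of a suspension spectrum. This gives a stable converse to the isovariant Borsuk--Ulam theorem for every finite group: the inequalities coming from subquotients of prime order are necessary, and their strict forms are sufficient. As a consequence, Wasserman's conjecture for a finite group is equivalent to a positivity statement about its permutation characters.
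\end{abstract}

\maketitle

\section{Introduction}

The surgery classification of group actions requires isovariant maps \cite{BQ}, while the maps that homotopy theory readily supplies are only equivariant. Let $G$ be a finite group. An equivariant map $f$ always satisfies $G_x\leq G_{f(x)}$, and it is called \emph{isovariant} when equality holds at every point.

\medskip

For example, let $\sigma$ be the sign representation of $C_2$. The space of equivariant maps $\sigma^{\oplus a}\to\sigma^{\oplus b}$ is contractible for all $a$ and $b$. By the Borsuk--Ulam theorem, it contains an isovariant map only if $a\leq b$.

\medskip

Klang and Yeakel \cite{KY} developed a homotopy theory of isovariant maps between $G$-manifolds, and used the intersection theory of Klein and Williams \cite{KW1,KW2} to reduce the isovariant fixed point problem to the equivariant one. Their theorems take an isovariant map as input. We study the problem of producing one.

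\medskip

\noindent\textbf{Question.} When is an equivariant map $f:M\to N$ of smooth $G$-manifolds equivariantly homotopic to an isovariant map?

\medskip

The obstruction theory of Dula and Schultz \cite{DS} treats this question in terms of the individual strata of $N$ and their links. Our answer uses only equivariant homotopy theory. Any $f$ lifts to an embedding in $N\times D(U)$ for a large representation $U$, and this embedding has a Pontryagin--Thom collapse. We say that $f$ has a \emph{collapse map} if a homotopy theoretic version of this collapse exists with $U$ trivial (Definition \ref{def-collapse}).

\begin{intro}{Theorem \ref{thm-collapse}}
Let $f:M\to N$ be a $G$-map of closed smooth $G$-manifolds which satisfies the gap condition of Definition \ref{def-gap}. Then $f$ is $G$-homotopic to an isovariant map if and only if it has a collapse map.
\end{intro}

An equivariant homotopy equivalence always has a collapse map. In this case we show that the isovariant map can be chosen to be an isovariant homotopy equivalence (Theorem \ref{thm-browder}). That statement is due to Straus and Browder, up to the constant in the gap hypothesis, but their work is unpublished. The proofs known to us, by Schultz \cite{Sch} and by Kirstein and Kremer \cite{KK}, concern semifree actions. Ours applies to all isotropy structures.

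\medskip

The local form of the question asks for an isovariant map $V\to W$ between real representations. Wasserman \cite{Was} observed that if $H\lhd K\leq G$ and $|K:H|$ is prime, then such a map restricts to a map $V^H-V^K\to W^H-W^K$ of free $K/H$-spaces. The Borsuk--Ulam theorem therefore gives
\begin{equation}\label{BU}\tag{BU}
\dim V^H-\dim V^K\leq \dim W^H-\dim W^K.
\end{equation}
Nagasaki \cite{Nag} proved a converse for certain abelian groups, including abelian $p$-groups. The inequalities are unchanged by adding a common summand, so we define a \emph{stable isovariant map} from $V$ to $W$ to be an isovariant map $V\oplus U\to W\oplus U$ for some representation $U$.

\begin{intro}{Theorem \ref{thm-reps}}
There is a stable isovariant map from $V$ to $W$ if and only if, for some integer $k$, the genuine $G$-spectrum $S^{k+W-V}$ is the suspension spectrum of a based $G$-space.
\end{intro}

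\begin{intro}{Theorem \ref{thm-converse}}
Let $G$ be any finite group. If \eqref{BU} holds strictly for every normal inclusion $H\lhd K$ of prime index, then there is a stable isovariant map from $V$ to $W$.
\end{intro}

Wasserman calls $G$ a \emph{Borsuk--Ulam group} if every isovariant map $V\to W$ satisfies $\dim V-\dim V^G\leq\dim W-\dim W^G$. He proved this for solvable groups, and the assertion that it holds for all finite groups is the finite case of his conjecture. Further examples were found in \cite{NU} and \cite{Sum} by taking nonnegative combinations of known inequalities. Theorem \ref{thm-converse} shows that this method is complete: if it fails for $G$, then the conjecture fails for $G$.

\begin{intro}{Corollary \ref{cor-LP}}
A finite group $G$ is a Borsuk--Ulam group if and only if $\Ind_1^G1-1$ is a nonnegative rational combination of the characters $\Ind_H^G1-\Ind_K^G1$, where $H\lhd K$ has prime index.
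\end{intro}

We verify the conjecture for all but finitely many simple groups of Lie type of each rank (Proposition \ref{prop-Lie}), but we do not settle it in general. When some of the inequalities \eqref{BU} are equalities, Theorem \ref{thm-reps} still applies, but we do not know whether its criterion is numerical. Our results do not address the conjecture on cartesian powers in \cite{KY}, since those actions fail the gap condition.

\medskip

The main idea is to construct an isovariant map from maps in the opposite direction. If $\phi$ is equivariant and the equation $\phi(x)=y$ has exactly one solution, then $G_x=G_y$. We allow $\phi$ to depend on the orbit of $y$, and use intersection theory to arrange that the solution is unique for every $y$.

\subsection*{Structure of the paper.}
Section 2 states the gap condition and recalls the intersection theory that we need. Section 3 constructs families of maps with unique solutions. We apply this to closed manifolds in section 4 and to representations in section 5. Section 6 concerns Borsuk--Ulam groups.

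\section{Preliminaries}

Equivalences of spaces are weak equivalences, and a $G$-equivalence is a $G$-map which is an equivalence on all fixed sets. A \emph{$G$-complex} is a finite $G$-simplicial complex in which the stabilizer of a simplex fixes it pointwise. Compact smooth $G$-manifolds are $G$-complexes \cite{Ill}. We write $Z_H$ for the set of points of $Z$ with isotropy group exactly $H$, and $\Wy H$ for the Weyl group of $H$ in $G$.

\subsection{The gap condition}

Let $C$ be a component of a fixed set in a smooth $G$-manifold $N$. Its \emph{generic isotropy group} consists of the elements which fix $C$ pointwise. The points of $C$ with larger isotropy form a union of proper submanifolds. Let $c(C)$ be their least codimension in $C$, with $c(C)=\infty$ if there are none.

\begin{defn}\label{def-gap}
Let $C$ be a component of $N^H$. For $L\leq H$, let $C(L)$ be the component of $N^L$ containing $C$. We say that $C$ is \emph{$j$-gapped} if $H$ is its generic isotropy group and
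\begin{itemize}
\item $j\leq 2c(C)-3$, and
\item $j\leq c(C(L))-2$ whenever $C(L)\neq C$.
\end{itemize}
A $G$-map $f:M\to N$ satisfies the \emph{gap condition} if, for every $H$ and every $y\in M_H$, the component of $f(y)$ in $N^H$ is $j$-gapped for $j=\dim_yM^H$.
\end{defn}

\subsection{Homotopical root theory}

We recall the intersection theory of \cite{KW1}, which has its origin in \cite{HQ}. Let $P$ be a compact smooth manifold of dimension at most $n$, possibly with corners. Let $Z'\to Z$ be an $(n-1)$-connected map, and let $\phi:P\to Z$ be a map with a given lift to $Z'$ over $\partial P$. The unreduced fiberwise suspension of $Z'\to Z$ has two polar sections. Using one as base point, we stabilize to a parametrized spectrum $\mathcal T$. The other defines the \emph{Euler class}, a section of $\phi^*\mathcal T$ trivialized over $\partial P$.

\begin{enumerate}
\item[(R1)] The map from the space of homotopy lifts of $\phi$ to the space of nullhomotopies of the Euler class, both relative to $\partial P$, is $(n-3)$-connected. Indeed, it is induced by a fiberwise map which is $(2n-3)$-connected by the Freudenthal theorem.
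\item[(R2)] For any parametrized spectrum $\mathcal K$ over $P$, Poincar\'e duality identifies the sections relative to $\partial P$ with the homology of $P$ with coefficients in $\mathcal K\wedge S^{-TP}$ \cite{KW1,MS}. Extension by zero from a codimension zero submanifold corresponds to the map induced by inclusion. So does the coboundary from a face of $P$.
\item[(R3)] Suppose that $\dim P=n$, and that $Z$ is obtained from $Z'$ by attaching a cone, with vertex $y$, on a space $\Lambda\simeq S^{n-1}$. The fiber of $\mathcal T$ at $z$ is then $\Sigma^\infty\Sigma\Lambda\wedge\{\text{paths from $z$ to $y$}\}_+$. By (R2), the Euler class lies in $\Omega^\infty F^\xi$. Here $F$ is the homotopy fiber of $\phi$ over $y$, and $F^\xi$ is the Thom spectrum of the rank zero stable spherical fibration $\xi=\Sigma\Lambda\wedge S^{-TP}$.
\end{enumerate}

For finitely many cones, one takes the disjoint union of the homotopy fibers. If a finite group acts on all the data, and acts freely on $P$, then equivariant lifts are sections over the orbit manifold. The same statements then hold with $F$ replaced by its orbit space.

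\section{Families of maps with a single root}

Let $cX$ denote the open cone on $X$, topologized so that the cones of radius $\epsilon$ form a basis at the vertex. The cone on the empty set is a point.

\medskip

In this section, $N$ is a compact smooth $G$-manifold, possibly with boundary. The space $Y$ is a Hausdorff $G$-space which contains a smooth $G$-manifold $M$ without boundary. We assume that each $y\in M_H$ has a \emph{conical chart}. This is an open neighborhood $G\times_H(V\times cX)$ of the orbit of $y$, where $V$ is an $H$-representation, $X$ is an $H$-space, and $y$ is the origin. It is required to meet $M$ in $G\times_HV$, and its closed bounded subsets are required to be closed in $Y$. We put $\Lambda=(V\times cX)-y$. Fix an integer $b\geq0$.

\begin{defn}
Let $0\leq j\leq b$. A $G$-map $\phi:N\to Y$ is \emph{$j$-admissible at $y\in M_H$} if $y\notin\phi(\partial N)$ and the following hold.
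\begin{enumerate}
\item For each $L\leq H$, the map $\phi^L$ is $(b+3)$-connected. We write $N^L_y$ for the component of $N^L$ corresponding to $y$, and $n_L$ for its dimension.
\item For each $L\leq H$, we have $n_L\geq b+5$ and $\Lambda^L\simeq S^{n_L-1}$, and $\phi^L$ has degree $\pm1$ at $y$.
\item The component $N_y^H$ is $j$-gapped.
\end{enumerate}
Here the \emph{degree} is the image of the twisted fundamental class of $N^L_y$ in $H_{n_L}(Y^L,Y^L-y)\cong\mathbb Z$, where the orientation system is transported to $Y^L$ by (1). We say that $\phi$ is \emph{good at $y$} if $\phi^{-1}(y)$ is a single point, called the \emph{root}.
\end{defn}

Admissibility is preserved by homotopies relative to $\partial N$.

\subsection{Roots can be made unique over one orbit type}

\begin{lemma}\label{lem-cell}
Let $y:D^j\to V^H$ be a map into a conical chart. Let $\phi_a$, $a\in D^j$, be a family of $G$-maps such that $\phi_a$ is $j$-admissible at $y(a)$ for all $a$, and good at $y(a)$ for $a\in\partial D^j$. Then the family is homotopic, relative to $\partial D^j$ and $\partial N$, to one which is good at $y(a)$ for all $a$.
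\end{lemma}

\begin{proof}
After composing with a family of $G$-homeomorphisms of $Y$ supported in the chart, we may assume that $y(a)=y$ is constant. Restriction to $\partial N$ is a Serre fibration, both on admissible maps and on good admissible maps, by a collar argument. It therefore suffices to fix the boundary values and to show that the inclusion of good maps is $j$-connected. Let $\cP$ be its homotopy fiber over an admissible map $\phi$. We will prove that $\cP$ is $(j-1)$-connected.

\medskip

The root $x$ of a good map lies in the interior of $N_H$. In a compact family, we can choose a ball $B$ around $x$ which is mapped into $V\times cX$ and whose distinct translates are disjoint. The Alexander trick deforms the map on $B$, through maps with the single root $x$, to the cone on its boundary values. Both $B$ and $V\times cX$ are $H$-contractible, so a homotopy from $\phi|_B$ to such a cone amounts to a path $\gamma$ from $\phi(x)$ to $y$ in $Y^H$. Thus $\cP$ is equivalent to the space of the following data:
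\begin{itemize}
\item a point $(x,\gamma)$ of the homotopy fiber $F$ of $N_H\to Y^H$ over $y$;
\item an $H$-map $\lambda:\partial B\to\Lambda$; and
\item an equivariant homotopy lift of $\phi|_{N-G\mathring B}$ to $Y-Gy$, which agrees with $\phi$ on $\partial N$ and with the lift given by $(\gamma,\lambda)$ on $\partial B$.
\end{itemize}

Order the orbit types so that larger subgroups come first. Restricting $\lambda$ and the lift to initial unions of strata gives a finite tower of fibrations. The extension over $N_L$ is a $\Wy L$-equivariant lifting problem on a free manifold. We make this manifold compact by deleting a regular neighborhood of the deeper strata, along whose frontier the lift is prescribed. A component of $N^L$ contributes a contractible space of choices unless the corresponding component of $Y^L$ meets $Gy$. In particular, only subconjugates of $H$ contribute.

\medskip

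\textbf{Claim 1: the stage of the tower which ends with $H$ is $(j-1)$-connected.}
Put $c=c(N_y^H)$. The homotopy fiber of $\phi^H$ is $(b+2)$-connected, so by general position $F$ is $\min(c-2,b+2)$-connected. It is connected, because $0\leq j\leq 2c-3$.

The group $\Wy H$ permutes $(Gy)^H$ freely and transitively. By (R3), the Euler class $e$ of $\phi^H$ is a point of $\Omega^\infty F^\xi$. The cone on $\lambda^H$ has an Euler class on $B^H$, whose extension by zero we denote by $e(x,\gamma,\lambda^H)$. The Euler class on the complement of the balls is $e-e(x,\gamma,\lambda^H)$. Removing the balls changes $F$ by an $(n_H-1)$-connected map. By (R1), the stage in question agrees in degrees at most $b$ with the homotopy fiber over $e$ of
\[
(x,\gamma,\lambda^H)\longmapsto e(x,\gamma,\lambda^H)\in\Omega^\infty F^\xi.
\]
The fibration $\xi$ is pulled back from the homotopy fiber of $\phi^H$, so it is trivial in this range. Since the degree is $\pm1$, we can choose the trivialization so that $e$ lies in the degree one component $Q_1(F_+)$, where $Q=\Omega^\infty\Sigma^\infty$. In the same range, the degree one maps $\lambda^H$ form the space $Q_1S^0$. The displayed map becomes
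\[
F\times Q_1S^0\to Q_1(F_+),\qquad (z,s)\mapsto s\cdot[z].
\]
This is a map over $Q_1S^0$, and on fibers it is the stabilization $F\to QF$. By the Freudenthal theorem and the inequality $j\leq 2c-3$, it is $j$-connected, as required.

\medskip

\textbf{Claim 2: the remaining fibrations have $(j-1)$-connected fibers.}
Let $L$ be properly subconjugate to $H$. For $y'=gy\in(Gy)^L$, let $S_{y'}=(g\partial B)_L$, and let $F_{y'}$ be the homotopy fiber of $N_L\to Y^L$ over $y'$. Removing the balls does not affect the homotopy type of $N_L$, since their centers lie in a deeper stratum. The path $g\gamma$ gives a map $S_{y'}\to F_{y'}$.

An extension of $\lambda$ over the spaces $S_{y'}$ exists, because the dimension of each equals that of its target sphere. By (R1) and (R2), in our range these extensions form a torsor for $\Omega^\infty$ of the source of
\begin{equation}\label{eq-thom}
\Big(\big(\textstyle\coprod_{y'}S_{y'}\big)/\Wy L\Big)^{\xi}\longrightarrow
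\Big(\big(\textstyle\coprod_{y'}F_{y'}\big)/\Wy L\Big)^{\xi}.
\end{equation}
Given $\lambda$, the extensions of the lift are the nullhomotopies of an Euler class in the target. Changing $\lambda$ changes this class by a coboundary, which by (R2) is the map \eqref{eq-thom}. Thus our fiber agrees, in degrees at most $b$, with a homotopy fiber of $\Omega^\infty$ of \eqref{eq-thom}.

It remains to see that each map $S_{y'}\to F_{y'}$ is $j$-connected. If $L$ is not the generic isotropy group of $N^L_{y'}$, then both spaces are empty. Otherwise $N^L_{y'}\neq gN^H_y$, so $c(N^L_{y'})\geq j+2$. General position then shows that both spaces are $j$-connected. This proves the claim, and the lemma follows.
\end{proof}

\subsection{Unique roots extend between orbit types}

Let $A$ be a $G$-complex of dimension at most $b$, and let $y:A\to M$ be isovariant. An \emph{admissible family} is a continuous family of $G$-maps $\phi_a:N\to Y$, $a\in A$, such that $\phi_{ga}=\phi_a$, and such that $\phi_a$ is $j$-admissible at $y(a)$ whenever $a$ is interior to a $j$-simplex. This condition is preserved by subdivision. The family is \emph{good on} a subset of $A$ if $\phi_a$ is good at $y(a)$ for each $a$ in that subset.

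\medskip

If the family is good on $A$, its roots define a function $x:A\to N$. This function has a closed graph, so it is continuous. It is equivariant because roots are unique. Finally, it is isovariant, since
\[
G_a\leq G_{x(a)}\leq G_{y(a)}=G_a.
\]

\begin{prop}\label{prop-roots}
Suppose that an admissible family is good near a closed invariant subset $A'\subset A$. Then it is homotopic, relative to $\partial N$ and to a neighborhood of $A'$, to a family which is good on $A$.
\end{prop}

The shrinking construction below is adapted from the proof of \cite[Theorem 3.9]{KY}.

\begin{proof}
We use induction on the largest order of an isotropy group in $A$, treating all $G$, $N$ and $Y$ at once. Let $A_0$ be the subcomplex on which this order is attained. Subdivide so that $y$ takes each simplex of $A_0$ into a conical chart of the same isotropy, and so that the family is good near a subcomplex which is a neighborhood of $A'$. Apply Lemma \ref{lem-cell} to each remaining orbit of simplices of $A_0$, in order of dimension, and extend the homotopy to $A$. The family is now good on $A_0$.

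\medskip

\textbf{Claim: the family can be made good near $A_0$.}
Let $a_0\in A_0$ have isotropy group $H$. Choose a compact $H$-invariant polyhedral neighborhood $R$ of $a_0$ whose distinct translates are disjoint. We take $R$ so small that $y(R)$ lies in a conical chart at $y(a_0)$, and that the roots over $R^H$ lie in a linear chart at $x(a_0)$. In these charts, extend $x$ and $y$ from $R^H$ to $H$-invariant maps $\bar x$ and $\bar y$ on $R$, with $H$-fixed values. Let $t:R\to[0,1]$ be an invariant piecewise linear function with zero set $R^H$.

Let $Y_i(a)$ be the open conical neighborhoods of $\bar y(a)$ given by a sequence of small radii decreasing to zero. By compactness, there are closed balls $N_i(a)$ centered at $\bar x(a)$, with radii decreasing to zero, and numbers $t_i$ decreasing to zero, such that for $t(a)\leq t_i$,
\begin{equation}\label{eq-local}
y(a)\in Y_i(a),\qquad \phi_a(N_i(a))\subset Y_i(a),\qquad
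\phi_a^{-1}(y(a))\subset \mathring N_i(a).
\end{equation}
We identify these sets for different $a$ by translation. Over any compact invariant subpolyhedron of $\{0<t\leq t_i\}$, the restrictions $N_i(a)\to Y_i(a)$ form an admissible family for the group $H$. Indeed, both spaces are $H$-contractible, the degrees are unchanged by excision, and the codimensions in Definition \ref{def-gap} can only increase.

All isotropy groups in such a subpolyhedron are smaller than $H$, so the induction hypothesis applies. It gives a homotopy of the restricted family, which extends $G$-equivariantly to a homotopy of $\phi_a$ supported in $GN_i(a)$. We call this a \emph{move of size $i$}. It preserves \eqref{eq-local} for all indices at most $i$, and it makes $\phi_a$ good wherever it makes the restriction good. All our moves will be relative to one fixed closed neighborhood of $A'$ near which the family is good.

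For each $i$ divisible by $3$, make a move of size $i$ over $\{t_{i+3}\leq t\leq t_i\}$, and damp it to be stationary at the two ends. In this way the family becomes good near $\{t_{i+2}\leq t\leq t_{i+1}\}$. Next, for the same values of $i$, make a move of size $i$ over $\{t_{i+4}\leq t\leq t_{i+2}\}$, relative to the two ends. The family is then good on $\{0<t\leq t_1\}$.

Since the radii of $N_i(a)$ and $Y_i(a)$ tend to zero, both rounds of moves extend continuously by the stationary homotopy over $R^H$. Damping near the frontier of $\{t\leq t_1\}\subset A$, we obtain a homotopy over $A$. It is stationary on $A_0$, and it makes the family good near any prescribed compact subset of $A_0\cap\mathring R$. The translates of finitely many such subsets cover $A_0$. We treat them in turn, adding each to $A'$ once it has been treated. This proves the claim.

\medskip

Now delete a small open regular neighborhood of $A_0$. The induction hypothesis applies to the rest of $A$, relative to its frontier and to $A'$, and completes the proof.
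\end{proof}

\section{Isovariant maps between manifolds}

\subsection{Collapse maps}

Let $f:M\to N$ be a $G$-map of closed smooth $G$-manifolds. By a \emph{$G$-bundle} we mean a $G$-map $p:E\to M$ which is $G_y$-equivariantly a product near each $y\in M$. The double mapping cylinder
\[
Y=M\cup_p(E\times[0,1])\cup_{fp}N,
\]
with the cone topology along $M$, has conical charts.

\begin{defn}\label{def-collapse}
A \emph{collapse map} for $f$ consists of an integer $k\geq2\dim M+5$, a $G$-bundle $E\to M$, and a $G$-map $\phi:N\times D^k\to Y$ which is the projection to $N$ on $N\times S^{k-1}$. Here $G$ acts trivially on $D^k$. For every $L\leq G$ and $y\in M^L$, we require that $E_y^L$ be equivalent to a sphere of dimension
\[
k-1+\dim_{f(y)}N^L-\dim_yM^L,
\]
and that $\phi^L$ have degree $\pm1$ at $y$.
\end{defn}

The inclusion $N\to Y$ is $(k-1-\dim M)$-connected on fixed sets, and hence so is $\phi$. In particular, the degree is defined.

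\medskip

Local triviality is no restriction on the homotopy type of $p$. Given any $G$-map $p:E\to M$, replace $E$ by the space of pairs $(e,\theta)$, where $\theta$ is a path in $\mathrm{Diff}(M)$ starting at the identity, and project to $\theta_1(p(e))$. The group $G$ acts on $\theta$ by conjugation. The new space is $G$-equivalent to $E$ over $M$. It is trivialized near $y$ by a $G_y$-equivariant family of isotopies which move $y$ to nearby points.

\begin{thm}\label{thm-collapse}
Let $f:M\to N$ be a $G$-map of closed smooth $G$-manifolds which satisfies the gap condition. Then $f$ is $G$-homotopic to an isovariant map if and only if it has a collapse map.
\end{thm}

\begin{proof}
Let $\phi$ be a collapse map. Take $A=M$, $y=id$ and $b=\dim M$. The constant family $\phi$ is admissible, so Proposition \ref{prop-roots} deforms it to a good family. The root map $x:M\to N\times D^k$ is isovariant, and the deformation gives a $G$-homotopy from $\phi x$ to the inclusion $M\subset Y$. Let $\pi:Y\to N$ be the retraction which extends $f$. Then $\pi\phi$ is $G$-homotopic to the projection to $N$, since they agree on a slice $N\times\{z\}$. Hence the first coordinate of $x$ is an isovariant map homotopic to $f$.

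\medskip

Conversely, the existence of a collapse map depends only on the homotopy class of $f$, so assume that $f$ is isovariant. Choose an embedding $M/G\to\mathring D^{k-3}$, with $k$ large. Together with $f$, it gives a $G$-map $M\to N'=N\times D^{k-3}$. This map is injective because $f$ is injective on each orbit, and we regard $M$ as a subspace of $N'$. Choose an invariant open neighborhood $R$ in the interior of $N'$, with a $G$-retraction $r:R\to M$ such that $fr$ is $G$-homotopic to the projection.

Let $T$ be the homotopy pushout of $M\leftarrow R-M\to R$, which is a retractive $G$-space over $M$. The open cover of $N'$ by $N'-M$ and $R$ gives a $G$-map $N'\to N\cup_MT$, over $N$ up to homotopy, which is the projection on the boundary. Suspend it three times over $N$, and let $E$ be a bundle equivalent to the fiberwise suspension $\Sigma_M^2T$. We obtain a map $\phi:N\times D^k\to Y$.

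We check the two conditions on a fixed set, omitting $L$ from the notation. For a parametrized spectrum $\mathcal K$ over $M$, Alexander duality in $R$ and Poincar\'e duality in $M$ give
\begin{align*}
H_*(T,M;\mathcal K)&\cong H_*(R,R-M;r^*\mathcal K)\\
&\cong H^{-*}(M;\mathcal K\wedge S^{TN'})
\cong H_*(M;\mathcal K\wedge S^{TN'-TM}).
\end{align*}
Take $\mathcal K$ to be given by the paths to $y$. It follows that the homotopy fiber of $T$ at $y$ is stably a sphere of dimension $\dim N'-\dim M$. Its double suspension is thus a sphere of the required dimension. With twisted integer coefficients, the fundamental class of $N'$ corresponds to $1\in H^0(M)$, which is a generator on each component. The Thom isomorphism therefore takes it to a twisted fundamental class of $M$. Hence the degree at $y$ is $\pm1$.
\end{proof}

\subsection{The theorem of Straus and Browder}

\begin{thm}\label{thm-browder}
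Let $f:M\to N$ be a $G$-homotopy equivalence of closed smooth $G$-manifolds. Suppose that $2\dim C'+4\leq\dim C$ whenever $C'\subsetneq C$ are components of fixed sets in $M$. Then $f$ is $G$-homotopic to an isovariant homotopy equivalence.
\end{thm}

\begin{proof}
Corresponding components of fixed sets in $M$ and $N$ have equal dimension. They therefore have the same generic isotropy groups, and $N$ also satisfies the hypothesis. Every component $C$ has $c(C)\geq\frac12\dim C+2$, and $C(L)\neq C$ implies $c(C(L))\geq\dim C+4$. Thus $C$ is $(\dim C+1)$-gapped for its generic isotropy group.

Let $g$ be a $G$-homotopy inverse of $f$, let $b=\dim M+1$, and let $k\geq b+5$. We use $M\times S^k$ and $N\times S^k$ as targets, with their linear charts as conical charts. Proposition \ref{prop-roots} deforms $g\times id$ and $f\times id$ to families
\[
\phi_a:N\times S^k\to M\times S^k\quad(a\in M),\qquad
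\psi_z:M\times S^k\to N\times S^k\quad(z\in N),
\]
which are good at $(a,*)$ and $(z,*)$, respectively. The $S^k$-coordinates of their roots are nullhomotopic maps on the orbit spaces. After precomposing with families of rotations, we may therefore write the roots as $(u(a),*)$ and $(v(z),*)$. The maps $u$ and $v$ are isovariant, with $u\simeq f$ and $v\simeq g$.

The family $\phi_a\psi_{u(a)}$ is good at $(a,*)$, with root $(vu(a),*)$. It is homotopic to the constant family of identity maps, which is good with root $(a,*)$. Make this homotopy stationary near its ends, and apply Proposition \ref{prop-roots} with $A=M\times[0,1]$ and $A'=M\times\{0,1\}$. Projecting the roots to $M$ gives an isovariant homotopy $vu\simeq id$. The same argument applies to $uv$.
\end{proof}

\section{Isovariant maps between representations}

We use the standard properties of genuine $G$-spectra and of their geometric fixed points $\Phi^H$ \cite{LMS}. Let $\bar\rho$ be the reduced regular representation.

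\subsection{Stable isovariant maps and suspension spectra}

\begin{thm}\label{thm-reps}
For real representations $V$ and $W$ of a finite group $G$, the following are equivalent.
\begin{enumerate}
\item There is a stable isovariant map from $V$ to $W$.
\item There are an integer $k$ and a based $G$-CW complex $X$ with $\Sigma^\infty X\simeq S^{k+W-V}$.
\item There is an isovariant map $V\oplus U\to W\oplus U$ for $U=\bar\rho^{\oplus(\dim V+3)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (1). Assume (1). We absorb the common summand into $V$ and $W$ and discard trivial summands, which changes $S^{W-V}$ only by a shift. Normalizing gives an isovariant map $S(V)\to S(W)$. Combining it with an embedding of the orbit space in $\R^k$ and normalizing again, we obtain an equivariant embedding $e:S(V)\to S(W\oplus\R^{k+1})$. Let $X$ be its complement, based at a point of $S(\R^{k+1})$. Joining $e(v)$ to $-x$ by the shortest geodesic defines a $G$-map
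\[
S(V)*X\to S(W\oplus\R^{k+1}).
\]
On $H$-fixed points, this is the Alexander duality pairing for the embedded sphere $e(S(V^H))$, so it is a homology equivalence. Since $S(V)*X\simeq S^V\wedge X$, this proves (2).

\medskip

Assume (2). Put $m=\dim V+3$, $U=\bar\rho^{\oplus m}$, $V'=V\oplus U$ and $b=\dim V'$. We may assume that $X$ is a double suspension and that $k\geq b+5$. Then $(S^{V'}\wedge X)^H$ is equivalent to a sphere of dimension $s_H=k+\dim(W\oplus U)^H$. We have $s_H\leq s_L-1$ for $L<H$. By the surjectivity part of the equivariant Freudenthal theorem \cite[Theorem 3.3]{Ada}, the given stable equivalence is represented by a $G$-map $S^{k+W+U}\to S^{V'}\wedge X$. This map is a homology equivalence on fixed sets, and hence a $G$-equivalence.

Put $W'=W\oplus U\oplus\R^{k+1}$ and $Y=V'\times cX$. We have obtained a $G$-equivalence $S(W')\to Y-0$. Scale it so that its image misses the disk $D(V')$, and let $\phi:D(W')\to Y$ be its cone. At every $y\in D(V')^L$, the degree of $\phi^L$ equals its degree at the origin, which is $\pm1$.

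Each subgroup $L$ is the generic isotropy group of $D(W')^L$, and the summand $U$ ensures that $c(D(W')^L)\geq\frac m2|G:L|$. On the other hand,
\[
\dim (V')^H\leq\dim V+m|G:H|-m=m|G:H|-3.
\]
Since $|G:L|\geq2|G:H|$ for $L<H$, the disk $D(W')^H$ is $\dim(V')^H$-gapped. The constant family $\phi$ over $A=D(V')$ is therefore admissible, and Proposition \ref{prop-roots} gives an isovariant map $D(V')\to W'$. Restricting to the interior and projecting away the trivial summand proves (3).
\end{proof}

\subsection{Strict Borsuk--Ulam inequalities suffice}

Write $d(H)=\dim W^H-\dim V^H$, so that \eqref{BU} reads $d(H)\geq d(K)$. Let $K^{(\infty)}$ denote the last term of the derived series of $K$. The character identity in the next proof is the one used by Uchida and van der Waall to study zeta functions of solvable extensions.

\begin{lemma}\label{lem-solv}
Suppose that $d(H)\geq d(K)$ for all normal inclusions of prime index. Then $d(H)\geq d(K)$ whenever $K^{(\infty)}\leq H<K$. The same holds with strict inequalities throughout.
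\end{lemma}

\begin{proof}
We may assume that $H$ is maximal in $K$. Pass to the fixed points of the largest normal subgroup of $K$ contained in $H$, and divide by that subgroup. Then $K$ is a primitive solvable permutation group, so $K=A\rtimes H$ with $A$ an elementary abelian $p$-group. Decomposing the functions on $A$ into characters gives
\[
\Ind_H^K1-1=\sum_\lambda\Ind_{AH_\lambda}^K\lambda.
\]
The sum is over the $H$-orbits of nontrivial characters of $A$, each extended trivially to its stabilizer $H_\lambda$. The extended characters have order $p$. Averaging over Galois conjugates and pairing with $W-V$, we obtain
\[
d(H)-d(K)=\frac1{p-1}\sum_\lambda\big(d(\ker\lambda)-d(AH_\lambda)\big).\qedhere
\]
\end{proof}

We now realize $S^{W-V}$ by a space. The construction proceeds by orbit types, as in the work of tom Dieck and Petrie on homotopy representations \cite{tDP}. A set of subgroups is \emph{convex} if it contains every subgroup lying between two of its members.

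\begin{lemma}\label{lem-space}
Let $T$ be a compact $G$-spectrum whose support $\{H:\Phi^HT\not\simeq0\}$ is convex. Suppose that $\Phi^HT\simeq S^{d(H)}$ on the support, and that $d(H)>d(K)$ for all $H<K$ in the support. Then some suspension of $T$ is a suspension spectrum.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the stable $\infty$-category of presheaves of spectra on the orbit category of $G$. There is a colimit-preserving functor $\iota$ from $\mathcal N$ to genuine $G$-spectra which preserves suspension spectra and satisfies $\Phi^H\iota X\simeq X(G/H)$. A compact object of $\mathcal N$ is the telescope of a self-map of a finite object. After ordinary suspension, that self-map comes from a map of based $G$-CW complexes. It therefore suffices to find a compact $X$ with $\iota X\simeq T$.

We use downward induction on families $\cF$ of subgroups. Suppose that $X$ lies in the thick subcategory generated by the orbits $G/K$ with $K\notin\cF$, and that
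\[
\widetilde E\cF\wedge\iota X\simeq\widetilde E\cF\wedge T.
\]
For the family of all subgroups we take $X=0$. Let $H$ be maximal in $\cF$, and obtain $\cF'$ by removing its conjugacy class.

\medskip

\textbf{Claim: the map $\iota X\to\widetilde E\cF\wedge T$ lifts to $\widetilde E\cF'\wedge T$.}
The fiber of the map between these targets is concentrated at the conjugacy class of $H$. Since $\iota X$ is dualizable, the Adams isomorphism places the obstruction in
\[
\pi_{-1}\big(D(X(G/H))\wedge\Phi^HT\big)_{h\Wy H},
\]
where $D$ denotes the dual. This group vanishes if $H$ is not in the support. Otherwise we use the equivalence
\[
X(G/H)\simeq\hocolim_{K>H}X(G/K),
\]
which can be checked on the generating orbits. It shows that $X(G/H)$ has one cell of dimension $d(K_r)+r$ for each chain $H<K_0<\dots<K_r$ with $K_r$ in the support. By convexity the whole chain lies in the support, so $d(K_r)+r\leq d(H)-1$. Hence $D(X(G/H))\wedge\Phi^HT$ is connective, and so are its homotopy orbits. This proves the claim.

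\medskip

Put $\iota'=\widetilde E\cF'\wedge\iota$, and let $C$ be the fiber of the resulting map $\iota'X\to\widetilde E\cF'\wedge T$. It is a compact $\widetilde E\cF'$-local spectrum concentrated at the conjugacy class of $H$. It therefore lies in the thick subcategory generated by $\iota'(G/H_+)$. The family $\cF'$ contains all proper subgroups of $H$, so
\[
(\iota'Z)^H\simeq\Phi^H\iota Z\simeq Z(G/H)
\]
for every $Z\in\mathcal N$. Thus $\iota'$ is fully faithful on maps out of the thick subcategory generated by $G/H_+$. It follows that $C\to\iota'X$ is the image of a map $C'\to X$ with $C'$ in that subcategory. Its cofiber satisfies the induction hypothesis for $\cF'$.
\end{proof}

\begin{thm}\label{thm-converse}
If \eqref{BU} holds strictly for every normal inclusion $H\lhd K$ of prime index, then there is a stable isovariant map from $V$ to $W$.
\end{thm}

\begin{proof}
By a theorem of Dress \cite{Dre}, each conjugacy class of perfect subgroups $P$ gives an idempotent $e_P$ in the Burnside ring. Its mark at $H$ is $1$ if $H^{(\infty)}$ is conjugate to $P$, and is $0$ otherwise. These idempotents split $S^{W-V}$ into a finite wedge of compact spectra $e_PS^{W-V}$. The support of each is convex, and $d$ is strictly decreasing on it by Lemma \ref{lem-solv}. By Lemma \ref{lem-space}, some suspension of the wedge is a suspension spectrum. Now apply Theorem \ref{thm-reps}.
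\end{proof}

Adding the regular representation $\R G$ to $W$ turns weak inequalities into strict ones. This gives an exact interpretation of \eqref{BU}.

\begin{cor}\label{cor-asymp}
The inequalities \eqref{BU} all hold if and only if, for every $r\geq1$, there is a stable isovariant map from $V^{\oplus r}$ to $W^{\oplus r}\oplus\R G$.
\end{cor}

\begin{proof}
One direction follows from Theorem \ref{thm-converse}. For the other, apply \eqref{BU} to the given maps, divide by $r$, and let $r\to\infty$.
\end{proof}

Stabilization cannot be omitted from Theorem \ref{thm-converse}, and \eqref{BU} does not extend to arbitrary pairs of subgroups.

\begin{ex}
Let $G=A_5$. Let $V$ be the irreducible representation of dimension $4$, and let $W$ be a sum of irreducibles of dimensions $3$, $3$ and $5$. The two sides of \eqref{BU} are as follows.
\[
\begin{array}{c|ccccccc}
H&1&1&1&C_2&C_3&C_5&C_2^2\\
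K&C_2&C_3&C_5&C_2^2&\Sigma_3&D_{10}&A_4\\ \hline
V&2&2&4&1&1&0&0\\
W&6&8&8&3&2&2&2
\end{array}
\]
Hence there is an isovariant map $V\oplus U\to W\oplus U$. However, $\dim V^{A_4}=1$ and $W^{A_4}=0$. There is therefore no isovariant map $V\to W$, and the stabilized map violates the analogue of \eqref{BU} for $A_4<A_5$.
\end{ex}

\section{Borsuk--Ulam groups}

\begin{cor}\label{cor-LP}
A finite group $G$ is a Borsuk--Ulam group if and only if $\Ind_1^G1-1$ is a nonnegative rational combination of the characters $\Ind_H^G1-\Ind_K^G1$, where $H\lhd K$ has prime index. In particular, the property is decidable for any given finite group.
\end{cor}

\begin{proof}
The inner product of $W-V$ with $\Ind_H^G1$ is $d(H)$. If such a combination exists, then \eqref{BU} gives $d(1)\geq d(G)$, as required.

Otherwise, apply the Farkas lemma in the rational span of the characters of rational representations, and clear denominators. We obtain $V$ and $W$ which satisfy every inequality \eqref{BU}, but for which $d(1)<d(G)$. For $r\geq|G|$ we have $r(d(1)-d(G))+|G|-1<0$. The isovariant map supplied by Corollary \ref{cor-asymp} then shows that $G$ is not a Borsuk--Ulam group.
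\end{proof}

\begin{prop}\label{prop-Lie}
For each $r$, all but finitely many finite simple groups of Lie type of rank $r$ are Borsuk--Ulam groups.
\end{prop}

\begin{proof}
Quotients of Borsuk--Ulam groups are Borsuk--Ulam groups, by inflation. We may therefore take $G=\mathbf G^F$, where $\mathbf G$ is simple and simply connected of bounded rank, and $F$ is a Steinberg endomorphism whose parameter $q$ is large. We use the standard structure theory of these groups \cite{MT}. Implied constants depend only on the rank.

Given an isovariant map $V\to W$, let $\chi$ be the Galois average of the character of $W-V$. Put $\psi(g)=\chi(1)-\chi(g)$. The mean of $\psi$ on a subgroup $H$ is $h(H)=d(1)-d(H)$, and we must show that $h(G)\geq0$. By Lemma \ref{lem-solv}, $h$ is nonnegative and nondecreasing on solvable subgroups. Let $m$ be its maximum on cyclic subgroups. For $g$ of order $n$, M\"obius inversion gives
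\[
\psi(g)=\frac n{\varphi(n)}\sum_{k\mid n}\frac{\mu(k)}k\,h(\langle g^k\rangle).
\]
Hence $|\psi|\leq\kappa m$, where $\kappa=\prod_{p\mid|G|}\frac{p+1}{p-1}=O((\log q)^2)$.

The proportion of nonregular elements in each finite maximal torus is at most $\epsilon=O(q^{-1})$. An element of $G$ lies in the $F$-fixed points $TU$ of an $F$-stable Borel subgroup in the centralizer of its semisimple part. Here $T$ is a finite maximal torus and $U$ is unipotent. If $t\in T$ is regular, every element of $tU$ is conjugate to $t$. Applying this to an element which realizes $m$, we find
\[
m\leq h(TU)\leq h(T)+2\epsilon\kappa m.
\]

Let $\mathcal W$ be the Weyl group of $\mathbf G$, and let $T_w$ be the finite torus of type $w\in\mathcal W$. The average of the uniform measures on the $T_w$ gives each regular semisimple class the same mass as does the uniform measure on $G$. Consequently,
\[
h(G)\geq\frac1{|\mathcal W|}\sum_wh(T_w)-2\epsilon\kappa m
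\geq m\Big(\frac{1-2\epsilon\kappa}{|\mathcal W|}-2\epsilon\kappa\Big).
\]
This is nonnegative for large $q$, since $\epsilon\kappa\to0$.
\end{proof}

\end{document}
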